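\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\D{\mathrm D}
\def\d{\,\mathrm d}
\def\i{\mathrm i}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\Sc{\mathcal S}
\def\Lg{\mathcal L}
\let\Im\relax
\let\Re\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Dispersive estimates without loss]{Dispersive estimates without loss for hyperbolic systems with oscillating coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L^p$--$L^q$ decay estimates for strictly hyperbolic systems with time-dependent coefficients. For slow oscillations and $p<2$ we remove the $\epsilon$-loss from the theorems of Ruzhansky and Wirth. For convex Fresnel surfaces and classical symbols we determine the norm of the solution operator up to constants. If the energy stays bounded above and below, the estimates persist for much faster oscillations, of power type, up to explicit thresholds. Examples show where a loss does occur.
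\end{abstract}

\keywords{Hyperbolic systems, dispersive estimates, oscillating coefficients, diagonalisation, van der Corput lemma}
\maketitle

\section{Introduction}

This paper is concerned with the decay of solutions to
\begin{equation}\label{CP}
\D_tU=A(t,\D)U,\qquad U(0,\cdot)=U_0,
\end{equation}
on $\R_+\times\R^n$, $n\ge2$. Here $\D=-\i\partial$, and $A(t,\xi)$ is a uniformly strictly hyperbolic $m\times m$ symbol of first order. Each time derivative of the symbol gains a factor $\mu(t)$, which measures how fast the coefficients may oscillate. Throughout,
\[
1\le p\le2,\qquad \tfrac1p+\tfrac1q=1,\qquad \theta=\tfrac1p-\tfrac1q .
\]

For constant coefficients, Sugimoto \cite{Su1,Su2} obtained the rate $t^{-\sigma\theta}$, where $\sigma=(n-1)/\gamma$ for convex Fresnel surfaces, $\sigma=1/\gamma_0$ in general, and $\gamma,\gamma_0$ are orders of contact with tangent lines. See \cite{RuS,II} for later developments. Time-dependent wave equations were treated by Reissig and Smith \cite{RS}, differential systems with $\gamma=2$ by D'Abbicco, Lucente and Taglialatela \cite{DLT}, and coefficients with integrable derivative in \cite{MR} and, for Strichartz estimates, in \cite{FM}.

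The closest work is that of Ruzhansky and Wirth \cite{RW}. For $\mu(t)=(1+t)^{-1}\log^\nu(e+t)$, $0\le\nu\le1$, and $p>1$, their two main theorems give
\begin{equation}\label{old}
\|U(t)\|_{L^q}\le C(1+t)^{-\sigma\theta+\epsilon}\|U_0\|_{H^{n\theta}_p}
\end{equation}
with the above values of $\sigma$, for every $\epsilon>0$ if $\nu<1$ and for some $\epsilon$ if $\nu=1$. They reach $\epsilon=0$ when $\nu=0$ and the subprincipal symbol does not depend on $\xi$. Wirth \cite{W2} refined the analysis of small frequencies for $\nu=0$. Decay estimates for $\mu(t)=(1+t)^{-b}$, $b<1$, were left open in \cite[Section 3.1]{RW2} and \cite[Open Problem 1]{W1}.

Our main results are the following.
\begin{enumerate}
\item Under the hypotheses of either theorem of \cite{RW}, with $\nu<1$ and $p<2$, estimate \eqref{old} holds with $\epsilon=0$. For large times the Sobolev order drops to $(n-\sigma)\theta$, and in the convex case half of the time derivatives suffice. For non-convex surfaces with singularities of finite multiplicity, $1/\gamma_0$ can be replaced by the true decay exponent of the associated oscillatory integrals. For $\nu=1$ we find the sharp condition under which there is no loss (Theorem~\ref{main}).
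\item In the convex case, and in general when $n=2$, the best constant in the estimate with data in $H_p^{n\theta}$ is comparable to $v^\theta$, where $v$ is the area of the largest cap of height $1/t$ on the Fresnel surfaces at time $t$ (Theorem~\ref{exact}). The lower bound holds for classical symbols, and up to a logarithm for all others.
\item For $\mu(t)=(1+t)^{-b}$, a two-sided energy bound implies the estimate without loss if $b>\sigma/n$ and, in the convex case, $b\ge1-2/\gamma$ (Theorem~\ref{power}). Neither threshold can be lowered in general. For $\gamma=2$ this admits coefficients oscillating like $\sin\sqrt t$ in every dimension, and it answers the problem from \cite{W1} for $b>(n-1)/(2n)$.
\end{enumerate}
One might hope that, whatever the geometry, a system which conserves energy inherits the decay of its principal part without loss. Example~\ref{exflat} shows that this is false, already for frequency-localised solutions and $\nu=0$. We do not settle the borderline case $b=\sigma/n$, and we prove the necessity of $b\ge1-2/\gamma$ only for $p=1$ and even $\gamma<2(n-1)$.

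The proofs rest on two observations. The energy grows only at small frequencies, and for $p<2$ these occupy so little volume that the growth is absorbed. The growth of the derivatives of the amplitudes is harmless because the stationary regions shrink faster. The diagonalisation is that of Yagdjian \cite{Ya} and \cite{RW}. Integration along rays and the use of caps come from Bruna, Nagel and Wainger \cite{BNW} and Ruzhansky \cite{Ru}, the summation over frequencies from Brenner \cite{Br}, and the lower bound is a Knapp example. Section~\ref{secex} contains applications, and Section~\ref{secdisp} the theorems and counterexamples.

\section{Prerequisites}

\subsection{Symbol classes}
Put $\Lg(t)=\log(e+t)$. We consider the two decreasing rates
\[
\text{(L)}\quad \mu(t)=\frac{\Lg(t)^\nu}{1+t},\quad 0\le\nu\le1,
\qquad\qquad
\text{(P)}\quad \mu(t)=(1+t)^{-b},\quad 0<b<1 .
\]
The hyperbolic zone is $Z(N)=\{(t,\xi):|\xi|\ge N\mu(t)\}$, and $t_\xi$ is the first time at which $(t,\xi)\in Z(N)$. We write $a\in\Sc^{K,\ell}\{m_1,m_2\}$ if on some $Z(N)$ the following derivatives are continuous and satisfy
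\[
\|\partial_t^k\partial_\xi^\alpha a(t,\xi)\|\le C_{k,\alpha}|\xi|^{m_1-|\alpha|}\mu(t)^{m_2+k},\qquad |\alpha|\le K,\ k\le\ell .
\]
Orders add under multiplication, and $\Sc\{m_1-1,m_2+1\}\subset\Sc\{m_1,m_2\}$. In case (L),
\begin{equation}\label{muint}
\int_0^t\mu\lesssim\Lg(t)^2,\qquad \int_t^\infty\mu^2\lesssim(1+t)\mu(t)^2 .
\end{equation}
For the data we use the Bessel potential space $X^r_p=H^r_p$ if $p>1$, and the Besov space $X^r_1=B^r_{1,1}$.

\subsection{Basic assumptions}
Let $K\ge1$ be an integer or $\infty$.

\medskip\noindent
\textbf{(A1)$_K$} The symbol $A$ is continuous in $t$, and $\|\partial_\xi^\alpha A\|\le C_\alpha|\xi|^{-|\alpha|}(|\xi|+\mu(t))$ for $t\ge0$, $\xi\ne0$, $|\alpha|\le K$. Moreover $A=A_1+B$, where $B\in\Sc^{K,K}\{0,1\}$, and $A_1\in\Sc^{K,K+1}\{1,0\}$ is positively homogeneous of degree one in $\xi$ and bounded in $C^\infty(\S^{n-1})$ uniformly in $t$.

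\medskip\noindent
\textbf{(A2)} The eigenvalues $\lambda_1,\dots,\lambda_m$ of $A_1$ are real, and $\lambda_{j+1}-\lambda_j\ge c|\xi|$.

\medskip
These follow from (A1)$_{K,K+1}$ and (A2) of \cite{RW}. The smoothness of $A_1=\lim_{u\to\infty}A(t,u\xi)/u$ comes from the standing assumption there that $A(t,\cdot)$ is bounded in $S^1$. We call $B$ \emph{classical} if $B=B_0+O(\mu^2/|\xi|)$ on $Z(N)$, with $B_0$ homogeneous of degree zero. Write $\mathcal D=\diag(\lambda_1,\dots,\lambda_m)$.

\begin{lem}\label{lemM}
Every direction $\omega\in\S^{n-1}$ has a conic neighbourhood $\Gamma$ of fixed aperture on which $A_1M=M\mathcal D$, with $M$ homogeneous of degree zero and $M^{\pm1}\in\Sc^{K,K+1}\{0,0\}$.
\end{lem}

\begin{proof}
By (A2), $\lambda_j\in\Sc^{K,K+1}\{1,0\}$, and the eigenprojections $P_j$ belong to $\Sc^{K,K+1}\{0,0\}$. Let $P(t)=P_j(t,\omega)$ and solve $v'=P'v$ with $0\ne v(0)\in\operatorname{ran}P(0)$. Since $((I-P)v)'=-P'(I-P)v$, we have $v(t)\in\operatorname{ran}P(t)$. The unit vector $u_j=v/|v|$ satisfies $u_j'=P'u_j-\Re(P'u_j,u_j)u_j$, so $|u_j^{(k)}|\lesssim\mu^k$ for $k\le K+1$. Take $P_j(t,\xi)u_j(t)$ as the $j$-th column of $M$. On a narrow cone these columns have length at least $1/2$. As the $P_j$ are bounded, so is $M^{-1}$.
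\end{proof}

All arguments below take place in finitely many such cones. The subprincipal symbol is $F_0=\diag(M^{-1}BM-M^{-1}\D_tM)$. In case (L), the remaining assumptions of \cite{RW} read as follows, for a large zone constant $N$.

\medskip\noindent
\textbf{(A3)} $\|\int_s^t\Im F_0(\tau,\xi)\d\tau\|\le C$ for $s,t\ge t_\xi$.

\medskip\noindent
\textbf{(A4)} Outside $Z(N)$ we have $\Im A+(c|\xi|+g(t))I\ge0$, where $\int_0^tg\le C\Lg(t)^\nu$.

\medskip
Assumption (A3) does not depend on the choice of $M$, since two choices differ by a diagonal factor which is bounded together with its inverse. For upper bounds we need less than (A3) and (A4). Let $\E(t,s,\xi)$ solve $\D_t\E=A\E$, $\E(s,s,\xi)=I$, and let $\kappa\ge0$.

\medskip\noindent
\textbf{(E$_\kappa$)} There is $w(t,\xi)>0$, continuous in $t$, with $w(0,\xi)=1$ and
\[
\|\E(t,s,\xi)\|\le C\frac{w(t,\xi)}{w(s,\xi)}\quad(0\le s\le t),\qquad w(t,\xi)\le C\big(1+\min\{t,|\xi|^{-1}\}\big)^\kappa .
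\]
In case (P) we shall assume generalised energy conservation:

\medskip\noindent
\textbf{(GEC)} $\|\E(t,s,\xi)\|\le C$ for all $s,t\ge0$ and $\xi\ne0$.

\subsection{Fresnel surfaces}
Fix $t_0\ge1$ and put
\[
\varphi_j(t,\xi)=\frac1t\int_0^t\lambda_j(\tau,\xi)\d\tau,\qquad \F_j=\{\varphi_j(t,\cdot):t\ge t_0\}.
\]
Let $\F$ be any family of real functions which, like $\F_j$, are homogeneous of degree one and bounded in $C^\infty(\S^{n-1})$. Its closure $\overline\F$ is compact. For $\omega\in\S^{n-1}$, $y\in\omega^\perp$, unit vectors $e\perp\omega$ and an integer $\gamma\ge2$, set
\[
\beta_\omega(y)=\varphi(\omega+y)-\nabla\varphi(\omega)\cdot(\omega+y),\qquad \varkappa(\omega,e)=\sum_{k=2}^\gamma|\partial_e^k\varphi(\omega)| .
\]
We use three conditions, each with its own exponent $\sigma$. All constants are uniform in $\varphi\in\F$ and $\omega$.

\medskip\noindent
\textbf{(C$_\gamma$)} Each $\varphi$ is convex or concave, and $\min_e\varkappa(\omega,e)\ge c$. Here $\sigma=(n-1)/\gamma$.

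\medskip\noindent
\textbf{(N$_\gamma$)} $\max_e\varkappa(\omega,e)\ge c$. Here $\sigma=1/\gamma$.

\medskip\noindent
\textbf{(F$_\sigma$)} For all $\varphi\in\overline\F$ and $\omega$, the germ $\beta_\omega$ has finite multiplicity at $0$; that is, the ideal of smooth germs generated by its first derivatives contains all monomials of some degree. Furthermore $0<\sigma\le(n-1)/2$, and for a fixed $\chi_0\in C_0^\infty(-1,1)$ equal to $1$ near $0$,
\begin{equation}\label{frozen}
\Big|\int_{\omega^\perp}e^{\i\lambda(\beta_\omega(y)+z\cdot y)}\chi_0(|y|)\d y\Big|\le C\lambda^{-\sigma},\qquad z\in\omega^\perp,\ \lambda\ge1 .
\end{equation}

These conditions are unaffected by changing the sign of $\varphi$ or adding a linear function. In \cite{RW} the phase is normalised in this way so that $\varphi\asymp|\xi|$, and the hypotheses concern the Fresnel surface $\Sigma=\{\varphi=1\}$. This surface is convex exactly when $\varphi$ is. By homogeneity, the order of contact of $\Sigma$ with its tangent line in the plane spanned by $\omega$ and $e$ is the order of vanishing of $s\mapsto\beta_\omega(se)$. The uniformity assumed in \cite{RW} makes the bounds on the contact persist on $\overline\F$. By compactness, the hypotheses of the two theorems of \cite{RW} therefore imply (C$_\gamma$) and (N$_{\gamma_0}$), respectively, for large $t_0$.

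We define the caps and their maximal area by
\[
C_\omega(\delta)=\{y\in\omega^\perp:|y|\le1,\ |\beta_\omega(sy)|\le\delta\text{ for }0\le s\le1\},\qquad v_\varphi(\delta)=\sup_\omega|C_\omega(\delta)| .
\]

\begin{lem}\label{lemcap}
Assume (C$_\gamma$), or $n=2$ and (N$_\gamma$). Then $C_\omega(\delta)$ is convex and has diameter $\lesssim\delta^{1/\gamma}$. Moreover $v_\varphi(\delta)\gtrsim\delta^{(n-1)/2}$ for $\delta\le1$, and $v_\varphi(Q\delta)\lesssim Q^{(n-1)/2}v_\varphi(\delta)$ for $Q\ge1$.
\end{lem}

\begin{proof}
Convexity is clear. By Lemma~\ref{taylor} in the appendix, $\max_{0\le u\le s}|\beta_\omega(ue)|\asymp\sum_{k=2}^\gamma|\partial_e^k\varphi(\omega)|s^k$ for $s\le1$. The sum lies between $cs^\gamma$ and $Cs^2$, and its quotient by $s^2$ is non-decreasing. In particular $cQ^{-1/2}C_\omega(Q\delta)\subset C_\omega(\delta)$.
\end{proof}

\section{Representation of solutions}

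We assume (A1)$_K$ and (A2) throughout this section.

\subsection{Diagonalisation}
We recall the scheme of \cite{Ya,RW} in order to count derivatives.

\begin{lem}\label{diag}
Let $1\le k\le K$. For large $N$ there are $S$, $R$ and a diagonal matrix $F$, defined for $(t,\xi)\in Z(N)$, $\xi\in\Gamma$, such that $S^{\pm1}\in\Sc^{K,0}\{0,0\}$,
\[
S-M\in\Sc^{K,0}\{-1,1\},\qquad F-F_0\in\Sc^{K,0}\{-1,2\},\qquad R\in\Sc^{K,0}\{-k,k+1\},
\]
and $V=S^{-1}\widehat U$ solves $\D_tV=(\mathcal D+F+R)V$. For $k=1$ we have $F=F_0$.
\end{lem}

\begin{proof}
Start with $S=M$, $F=0$ and $R=M^{-1}BM-M^{-1}\D_tM$. Suppose $R\in\Sc^{K,K-l}\{-l,l+1\}$ with $l<K$. Let $Y_{ij}=R_{ij}/(\lambda_j-\lambda_i)$ for $i\ne j$ and $Y_{jj}=0$. Then $Y\in\Sc^{K,K-l}\{-l-1,l+1\}$, and $\|Y\|\le1/2$ if $N$ is large. Replace $S$ by $S(I+Y)$ and $F$ by $F+\diag R$. Since $[\mathcal D,Y]=\diag R-R$, the new remainder is
\[
(I+Y)^{-1}\big([F,Y]+RY-Y\diag R-\D_tY\big)\in\Sc^{K,K-l-1}\{-l-1,l+2\}.
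\]
Perform this step $k$ times.
\end{proof}

\begin{lem}\label{lemE}
In case (L), assumptions (A3) and (A4) imply (E$_\kappa$) for every $\kappa>0$ if $\nu<1$, and for some $\kappa$ if $\nu=1$.
\end{lem}

\begin{proof}
For $t\le t_\xi$ take $w=\exp(c|\xi|t+\int_0^tg)$. The bound for $\E$ follows from $\partial_t|\widehat U|^2=-2(\Im A\,\widehat U,\widehat U)$, and $w\le\exp(C\Lg(t)^\nu)$. For $t\ge t_\xi$ take
\[
w(t,\xi)=w(t_\xi,\xi)\exp\Big(\frac C{|\xi|}\int_{t_\xi}^t\mu^2\Big).
\]
Here the bound for $\E$ follows from Lemma~\ref{diag} with $k=1$, (A3) and Gronwall's inequality. By \eqref{muint} the last exponent is $\lesssim\Lg(t_\xi)^\nu$. Since $\Lg(t_\xi)\lesssim\Lg(1/|\xi|)$, we obtain $w\le\exp\big(C\Lg(\min\{t,|\xi|^{-1}\})^\nu\big)$.
\end{proof}

\subsection{Solving the diagonalised system}\label{secsolve}
Assume (E$_\kappa$). Fix $\rho>0$, let $\xi\in\Gamma$ with $\rho/4<|\xi|<4\rho$, and write $\partial=\rho\partial_\xi$. We omit the argument $\xi$. Put $\Lambda(t)=1+\rho t+\int_0^t\mu$. For $\alpha\neq0$, Duhamel's formula gives
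\[
\partial^\alpha\E(t,0)=\i\sum_{0\ne\alpha'\le\alpha}\binom\alpha{\alpha'}\int_0^t\E(t,s)\,\partial^{\alpha'}A(s)\,\partial^{\alpha-\alpha'}\E(s,0)\d s .
\]
Since $\|\partial^{\alpha'}A(s)\|\lesssim\rho+\mu(s)$, induction yields
\begin{equation}\label{apriori}
\|\partial^\alpha\E(t,0)\|\lesssim w(t)\Lambda(t)^{|\alpha|},\qquad|\alpha|\le K .
\end{equation}

Apply Lemma~\ref{diag} with $k$ steps, and suppose that $T\in[0,t]$ satisfies
\begin{equation}\label{Tcond}
\mu(T)\le\frac\rho{4N},\qquad \rho^{-k}\int_T^t\mu^{k+1}\lesssim1 .
\end{equation}
Let $V(s)=S(s)^{-1}\E(s,0)$, with rows $V_j$, and let $S_j$ be the columns of $S$. Set
\[
W_j(s)=e^{-\i s\varphi_j(s)}V_j(s),\qquad e_j(t,s)=\exp\Big(\i\int_s^tF_{jj}\Big).
\]
Solving the equation for each row, we find
\begin{equation}\label{rep}
\E(t,0)=\sum_{j=1}^me^{\i t\varphi_j(t)}S_j(t)\Big[e_j(t,T)W_j(T)+\i\int_T^te_j(t,s)e^{-\i s\varphi_j(s)}(RV)_j(s)\d s\Big].
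\end{equation}
The functions $V$ and $W_j$ obey the bounds \eqref{apriori}. Moreover,
\begin{equation}\label{ej}
|e_j(t,s)|\lesssim w(t)/w(s),\qquad T\le s\le t .
\end{equation}
Indeed, the propagator $\mathcal G(t,s)=S(t)^{-1}\E(t,s)S(s)$ of $\mathcal D+F+R$ satisfies this bound. The propagator $\mathcal G_0$ of $\mathcal D+F$ solves
\[
\mathcal G_0(t,s)=\mathcal G(t,s)-\i\int_s^t\mathcal G(t,\tau)R(\tau)\mathcal G_0(\tau,s)\d\tau,
\]
so \eqref{ej} follows from \eqref{Tcond} and Gronwall's inequality. Under (GEC) we take $w=1$, and the same argument run backwards gives $|e_j|\asymp1$.

\subsection{Logarithmic oscillations}

\begin{prop}\label{repL}
Assume (L), $K<\infty$ and (E$_\kappa$), and let $0<\eta<1$. If $t\ge1$ and $t\rho\ge C_\eta t^\eta$, then $\E(t,0,\xi)=\sum_je^{\i t\varphi_j(t,\xi)}B_j(t,\xi)$ with
\[
\|B_j\|\lesssim w(t,\xi),\qquad\|\partial^\alpha B_j\|\lesssim w(t,\xi)\Lg(t)^{3K}\quad(|\alpha|\le K).
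\]
\end{prop}

\begin{proof}
Take $k=K$. Let $T=0$ if $\rho\ge4N$, and $T=C_1\rho^{-1}\Lg(1/\rho)^2$ with a large $C_1$ otherwise. Then $\mu(T)\le\rho/4N$, and $\int_T^\infty\mu^2\lesssim\rho$ by \eqref{muint}. This gives \eqref{Tcond}. As $1/\rho\le t$, we have $\rho T\le C_1\Lg(t)^2$. Hence $T\le t$ if $C_\eta$ is large, and $\Lambda(T)\lesssim\Lg(t)^2$.

Define $B_j$ by \eqref{rep}. The first bound follows from \eqref{apriori}, \eqref{Tcond} and \eqref{ej}. For the second, note that $|\partial^\alpha e_j(t,s)|\lesssim|e_j(t,s)|\Lg(t)^{2|\alpha|}$. Thus $\|\partial^\alpha B_j\|/w(t)$ is at most a constant times
\[
\Lg(t)^{2K}+\rho^{-K}\int_T^t\mu(s)^{K+1}\big(\rho s+\Lg(t)^2\big)^K\d s\lesssim\Lg(t)^{2K}+\int_0^ts^K\mu(s)^{K+1}\d s .
\]
The last integral is $\lesssim\Lg(t)^{K+2}$.
\end{proof}

\subsection{Oscillations of power type}
Now the real part of $\int F$ is too large to be left in the amplitude. Put
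\[
\lambda=t\rho,\qquad\lambda_*=t\min\{\rho,\rho^{1/b}\}.
\]

\begin{prop}\label{repP}
Assume (P), $K=\infty$ and (GEC), and let $\eta,\delta\in(0,1)$. If $t\ge1$ and $\lambda_*\ge C_{\eta,\delta}t^\eta$, then
\[
\E(t,0,\xi)=\sum_je^{\i t\varphi_j(t,\xi)+\i G_j}B_j+O(\lambda^{-n}),
\]
where $G_j$ is real and, for all $\alpha$,
\[
|\partial^\alpha G_j|\lesssim\lambda\lambda_*^{-b},\qquad\|\partial^\alpha B_j\|\lesssim(\lambda\lambda_*^{\delta-1})^{|\alpha|}.
\]
\end{prop}

\begin{proof}
Note that $\lambda^\eta\le\lambda_*\le\lambda$ and $\lambda_*\le t\rho^{1/b}$. Let $\epsilon=b\eta\delta$, choose $k\ge(n+1)/\epsilon$, and define $T$ by $1+T=\max\{1,(\lambda^\epsilon/\rho)^{1/b}\}$. Then
\[
\mu(T)\le\rho\lambda^{-\epsilon},\qquad T\le\lambda_*^\delta\rho^{-1/b}\le\lambda_*^{\delta-1}t,\qquad\rho^{-k}\int_T^t\mu^{k+1}\le\lambda^{1-\epsilon k}\le\lambda^{-n}.
\]
So \eqref{Tcond} holds if $C_{\eta,\delta}$ is large, and the integral in \eqref{rep} is $O(\lambda^{-n})$. Since $\int_0^T\mu\lesssim(1+T)\mu(T)$, we also have $\Lambda(T)\lesssim1+\rho T\lesssim\lambda\lambda_*^{\delta-1}$.

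Let $H_j=\int_T^tF_{jj}$. All its derivatives satisfy $|\partial^\alpha H_j|\lesssim t^{1-b}\le\lambda\lambda_*^{-b}\le\lambda$, and $\Im H_j$ is bounded because $|e_j|\asymp1$. The interpolation inequality between $C^0$ and $C^J$, with $J$ large, gives
\[
|\partial^\alpha\Im H_j|\lesssim\lambda^{\epsilon|\alpha|}\le\lambda_*^{\delta|\alpha|}.
\]
Take $G_j=\Re H_j$ and $B_j=S_j(t)e^{-\Im H_j}W_j(T)$.
\end{proof}

\section{Examples}\label{secex}

If the roots $\lambda_j(t,\cdot)$, $t\ge0$, are all convex or all concave and satisfy (C$_\gamma$), then so does $\F_j$. Indeed, by Lemma~\ref{taylor} the condition on $\varkappa$ is then equivalent to $|\beta_\omega(y)|\gtrsim|y|^\gamma$ for $|y|\le1$, and this survives averaging.

\subsection{Symmetric differential systems}
Let $A=\sum_l\mathsf A_l(t)\xi_l+B(t)$ with Hermitian $\mathsf A_l$. Suppose that (A2) holds, that $\|\mathsf A_l^{(k)}\|\lesssim\mu^k$ and $\|B^{(k)}\|\lesssim\mu^{k+1}$, and that $\Im B\in L^1(\R_+)$. Then (GEC) holds for every $\mu$, and $B$ is classical. Choosing $M$ unitary shows (A3).

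For instance, let $n=3$ and $A=\sum_{l,k}a_{kl}(t)\xi_l\tau_k$, with the Pauli matrices $\tau_k$ and a real, uniformly invertible matrix $a(t)$. The roots $\pm|a(t)\xi|$ satisfy (C$_2$). Theorem~\ref{power} gives the free rate $t^{-\theta}$ for $b>1/3$. This allows entries such as $2+\sin((1+t)^\alpha)$ with $\alpha<2/3$.

For a non-convex example, let $n=3$ and let the $\mathsf A_l$ be constant. Suppose that the germs $\beta_\omega$ are non-degenerate or of Arnold type $A_2$ or $A_3$. Then (F$_{3/4}$) holds by the uniform estimates of Duistermaat \cite{Du}. In case (L), Theorem~\ref{main} gives $\sigma=3/4$ in place of $1/\gamma_0=1/2$.

\subsection{Equations of second order}
Consider $u_{tt}=\sum a_{kl}(t)\partial_k\partial_lu$, where $a(t)$ is uniformly positive definite and $\|a^{(k)}\|\lesssim\mu^k$. With $\tau=(a(t)\xi\cdot\xi)^{1/2}$ and $U=(|\D|u,\D_tu)^T$ we have
\[
A=\begin{pmatrix}0&|\xi|\\ \tau^2/|\xi|&0\end{pmatrix},\qquad M=\begin{pmatrix}1&1\\-\tau/|\xi|&\tau/|\xi|\end{pmatrix},\qquad F_0=\frac{\i\,\partial_t\tau}{2\tau}I .
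\]
Thus (C$_2$) holds, and so do (A3) and (A4) in case (L). For $\nu<1$ and $p<2$ we obtain the free rate $t^{-(n-1)\theta/2}$. The estimate of \cite{RS} has a loss when $\nu>0$.

In case (P), let the equation be $u_{tt}=c(t)^2\Delta u$. Hirosawa \cite{Hi} (see also \cite[Theorem 3]{W1}) proved that the energy is bounded above and below by multiples of its initial value if
\[
c(t)\asymp1,\qquad|c^{(k)}(t)|\le C_k(1+t)^{-kb}\ \ (k\ge1),\qquad\int_0^t|c-c_\infty|\lesssim(1+t)^{b'}
\]
for some $c_\infty$ and $0\le b'<b$. This is (GEC). Open Problem~1 of \cite{W1} asks for decay estimates under these conditions. Theorem~\ref{power} gives the free rate if $b>(n-1)/(2n)$, and the rate $t^{-bn\theta+\epsilon}$ otherwise.

\section{Dispersive estimates}\label{secdisp}

\subsection{Oscillatory integrals}
Let $O=\{\zeta\in\Gamma:1/4<|\zeta|<4\}$. Let $a$ be supported in a fixed compact subset of $O$, with $|a|\lesssim1$, and let $G$ be real on $O$. For $\lambda\ge1$, $\varphi\in\F$ and $x\in\R^n$ consider
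\[
I=\int e^{\i\lambda(x\cdot\zeta+\varphi(\zeta))+\i G(\zeta)}a(\zeta)\d\zeta .
\]
All bounds below are uniform in $x$ and $\varphi$.

\begin{prop}\label{oscL}
Let $G=0$ and $K<\infty$. There is $\eta_0>0$ such that the following holds whenever $|\partial^\alpha a|\lesssim\lambda^{\eta_0}$ for $|\alpha|\le K$.
\begin{enumerate}
\item[(a)] Under (C$_\gamma$) or (N$_\gamma$), with $K>\sigma$, we have $|I|\lesssim\lambda^{-\sigma}$.
\item[(b)] Under the assumptions of Lemma~\ref{lemcap}, with $K>(n-1)/2$, we have $|I|\lesssim v_\varphi(1/\lambda)$.
\item[(c)] Under (F$_\sigma$), with $K>(n-1)/2$, we have $|I|\lesssim\lambda^{-\sigma}$.
\end{enumerate}
\end{prop}

\begin{proof}
By a partition of unity we may assume that $a$ has small support near a ray $\R_+\omega$. Write $\zeta=u(\omega+y)$ with $y\in\omega^\perp$, so that $\mathrm d\zeta=u^{n-1}\d u\d y$, and fix $u\asymp1$. After replacing $u\lambda$ by $\lambda$, it suffices to estimate
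\begin{equation}\label{slice}
\int e^{\i\lambda\phi(y)}a\d y,\qquad\phi(y)=\beta_\omega(y)+z\cdot y,
\end{equation}
uniformly in $z\in\omega^\perp$. Here $a$ is supported in $|y|<\epsilon/2$, with $\epsilon$ small and fixed.

\emph{Reduction to rays.} Under (C$_\gamma$) put $d=n-1$ and $k=K$. By conjugation we may assume that $\phi$ is convex. For $|y|\le\epsilon$ and all unit $e$ we have $\sum_{l=2}^\gamma|\partial_e^l\phi(y)|\ge c/2$. Let $y_*$ minimise $\phi$ on the ball $|y|\le\epsilon$, and use polar coordinates centred at $y_*$. On each ray within the ball put $\Phi(s)=\phi(y_*+se)-\phi(y_*)$.

Under (N$_\gamma$) put $d=k=1$. There are $e$ and $2\le l\le\gamma$ with $|\partial_e^l\phi|\gtrsim1$ on the ball. By Rolle's theorem each chord parallel to $e$ splits into at most $2\gamma$ intervals on which $\partial_e\phi$ and $\partial_e^2\phi$ do not change sign. Let $y_*$ be the endpoint of such an interval at which $|\partial_e\phi|$ is least, and put $\Phi(s)=|\phi(y_*\pm se)-\phi(y_*)|$ on the interval.

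In both cases $\sigma=d/\gamma$, and we are left with integrals $\int_0^{s_1}e^{\pm\i\lambda\Phi}a\,s^{d-1}\d s$ of the type in Lemma~\ref{vdc}. We have $\Phi(s)\gtrsim s^\gamma$ and $s\le1$. So, if $\eta_0\le1/\gamma$, then wherever $\lambda\Phi\gtrsim1$,
\begin{equation}\label{rough}
\sum_{l=0}^ks^l|\partial_s^la|\lesssim1+\lambda^{\eta_0}s\le1+(\lambda s^\gamma)^{\eta_0}\lesssim(\lambda\Phi)^{\eta_0}.
\end{equation}

(a) Take $s_0=\lambda^{-1/\gamma}$, so that $\lambda\Phi\gtrsim(s/s_0)^\gamma$. By \eqref{rough}, Lemma~\ref{vdc} applies with $\tau=\gamma(k-\eta_0)$, which exceeds $d$ for small $\eta_0$. It gives the bound $s_0^d=\lambda^{-\sigma}$.

(b) Now $d=n-1$ in both cases. On each ray let $\Psi(s)=\Phi(s)-\Phi'(0)s$, and let $s_0$ be the largest $s\le s_1$ with $\lambda\Psi(s)\le1$. If $s_0<s_1$, Lemma~\ref{taylor} gives $\lambda\Phi\ge\lambda\Psi\gtrsim(s/s_0)^2$ for $s\ge s_0$. Then Lemma~\ref{vdc} applies with $\tau=2(k-\eta_0)>d$. In either case the ray contributes $O(s_0^d)$. The rays from $y_*$ together contribute at most a constant times the area of the set $\{y_*+se:0\le s\le s_0(e)\}$.

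Let $\omega_*$ be the direction of $\omega+y_*$. On this set the homogeneous function $\varphi(\zeta)-\nabla\varphi(\omega_*)\cdot\zeta$, evaluated at $\zeta=\omega+y$, has modulus $\Psi\le1/\lambda$. Central projection onto $\omega_*+\omega_*^\perp$ has Jacobian $\asymp1$ and maps the set into $\omega_*+C_{\omega_*}(2/\lambda)$. Lemma~\ref{lemcap} now gives the claim.

(c) By compactness it suffices to treat $\varphi$ near a fixed $\varphi_0\in\overline\F$, and directions near a fixed $\omega$. Put $\varrho=\lambda^{-\eta_0}$. By Lemma~\ref{cover}, the set where $|y|\le\epsilon$ and $|\nabla\phi|\le c\varrho^{N_0}$ is covered by $N_0$ balls of radius $\varrho$. Using cut-offs at scale $\varrho$, write $a=a_0+a_1+\dots+a_{N_0}$. Here $|\partial^\alpha a_l|\lesssim\varrho^{-|\alpha|}$ for $|\alpha|\le K$, the function $a_0$ vanishes on these balls, and each other $a_l$ is supported in a ball of radius $2\varrho$.

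For $l\ge1$ we have $\|\widehat a_l\|_{L^1}\lesssim1$, by scaling and because $K>(n-1)/2$. Since $a_l=a_l\chi_0(|y|)$, Fourier inversion writes \eqref{slice} as a superposition of the integrals \eqref{frozen}. So it is $O(\lambda^{-\sigma})$. For $a_0$, integrating by parts $K$ times gives $O((\lambda\varrho^{2N_0})^{-K})$. As $K>\sigma$, this is $O(\lambda^{-\sigma})$ for small $\eta_0$.
\end{proof}

\begin{prop}\label{oscP}
Let $b>0$. Assume (N$_\gamma$), or (C$_\gamma$) and $b\ge1-2/\gamma$. Let $s_0\ge\lambda^{-1/\gamma}$ be sufficiently small, and suppose that for $|\alpha|\le\max\{\gamma,n\}+1$,
\[
|\partial^\alpha a|\lesssim(\lambda s_0^{\gamma-1/2})^{|\alpha|},\qquad|\partial^\alpha G|\lesssim\lambda s_0^{\gamma b}.
\]
Then $|I|\lesssim s_0^{\gamma\sigma}$.
\end{prop}

\begin{proof}
We use the same slices and rays, with $k=n$ under (C$_\gamma$) and $k=1$ under (N$_\gamma$). Put $Q=\lambda s_0^\gamma\gtrsim1$, so that $\lambda\Phi\gtrsim Q(s/s_0)^\gamma$. Each ray has to contribute $O(s_0^d)$.

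Under (N$_\gamma$) or (C$_2$), add $G/\lambda$ to $\phi$. Its derivatives are small, so the lower bound for $|\partial_e^l\phi|$, respectively for the Hessian, persists. For $s_0\le s\le1$ and $l\le k$ we have $s^l|\partial_s^la|\lesssim(Q(s/s_0)^{1/2})^k$. Lemma~\ref{vdc} applies with $\tau=(\gamma-\frac12)k>d$.

Under (C$_\gamma$) with $\gamma>2$, the sum $\lambda\phi+G$ need not be convex. Let $y_*$ minimise it on the ball $|y|\le\epsilon$, and put
\[
\Phi(s)=\phi(y_*+se)-\phi(y_*)+\frac s\lambda\partial_eG(y_*),\qquad G_2(s)=G(y_*+se)-G(y_*)-s\,\partial_eG(y_*).
\]
Then $\Phi$ is convex, and $\Phi'(0)\ge0$ by minimality. Since $\gamma b\ge\gamma-2$, we have $s^l|G_2^{(l)}|\lesssim\lambda s_0^{\gamma-2}s^2=Q(s/s_0)^2$. The amplitude $f=ae^{\i G_2}$ therefore satisfies $s^l|f^{(l)}|\lesssim(Q(s/s_0)^2)^k$ for $s\ge s_0$ and $l\le k$. Lemma~\ref{vdc} applies with $\tau=(\gamma-2)k>d$.
\end{proof}

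\subsection{Main results}
Write $\|\E(t)\|_r$ for the norm of the solution operator $\E(t,0,\D):X_p^r\to L^q$. Let $\chi$ be a Littlewood--Paley cut-off to $1/2\le|\xi|\le2$. For dyadic $\rho$ let $n_\rho$ be the $L^p\to L^q$ norm of $\E(t,0,\D)\chi(\D/\rho)$. For dyadic $\rho_*\lesssim1$ we have
\begin{equation}\label{sum}
\|\E(t)\|_r\lesssim\rho_*^{n\theta}\sup_{|\xi|\le2\rho_*}\|\E(t,0,\xi)\|+\sum_{\rho_*<\rho\le1}n_\rho+\sup_{\rho>\max\{1,\rho_*\}}\rho^{-r}n_\rho .
\end{equation}
The first term comes from the Hausdorff--Young and H\"older inequalities. The last uses the embeddings $H_p^r\subset B^r_{p,2}$ and $B^0_{q,2}\subset L^q$ if $p>1$ (see \cite{BL}), and the triangle inequality if $p=1$.

\begin{thm}\label{main}
Assume (L), (A1)$_K$, (A2) and (E$_\kappa$). Suppose that each $\F_j$ satisfies (C$_\gamma$), (N$_\gamma$) or (F$_\sigma$), all with the same exponent $\sigma$. Let $K>\sigma$, and $K>(n-1)/2$ if (F$_\sigma$) is used. Let $1\le p<2$. If $\kappa<(n-\sigma)\theta$, then solutions to \eqref{CP} satisfy
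\begin{equation}\label{new}
\|U(t)\|_{L^q}\le Ct^{-\sigma\theta}\|U_0\|_{X_p^{(n-\sigma)\theta}},\qquad t\ge t_0 .
\end{equation}
If $\kappa\ge(n-\sigma)\theta$, this holds with $t^{\kappa-n\theta+\epsilon}$ in place of $t^{-\sigma\theta}$, for every $\epsilon>0$. In particular, \eqref{new} holds for all $1\le p<2$ under (A3) and (A4) with $\nu<1$.
\end{thm}

\begin{proof}
We may take $K$ finite. Let $\eta>0$ be small, and let $\rho_*\asymp t^{\eta-1}$ be such that Proposition~\ref{repL} applies for $\rho>\rho_*$. For such $\rho$ put $\lambda=t\rho\ge t^\eta$, so that $\Lg(t)^{3K}\lesssim\lambda^{\eta_0}$. After the substitution $\xi=\rho\zeta$, the kernel of $\E(t,0,\D)\chi(\D/\rho)$ is $(1+\rho^{-\kappa})\rho^n$ times a finite sum of integrals as in Proposition~\ref{oscL}. Interpolation with the $L^2$ bound gives
\begin{equation}\label{dyadic}
n_\rho\lesssim(1+\rho^{-\kappa})\big(\rho^n(t\rho)^{-\sigma}\big)^\theta .
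\end{equation}
By \eqref{sum} with $r=(n-\sigma)\theta$,
\[
\|\E(t)\|_r\lesssim t^{\kappa-(1-\eta)n\theta}+t^{-\sigma\theta}\Big(1+\sum_{\rho_*<\rho\le1}\rho^{(n-\sigma)\theta-\kappa}\Big).
\]
If $\kappa<(n-\sigma)\theta$, the sum is bounded, and the first term is at most $t^{-\sigma\theta}$ for small $\eta$. Otherwise the right-hand side is $O(t^{\kappa-n\theta+\epsilon})$. The last assertion follows from Lemma~\ref{lemE}.
\end{proof}

For $t\le t_0$ and $p>1$, Sobolev embedding and the $L^2$ bound give $\|\E(t)\|_{n\theta}\lesssim1$. So \eqref{new} implies \eqref{old} with $\epsilon=0$. With $K=\lfloor\sigma\rfloor+1$, the convex theorem of \cite{RW} requires $2K+2$ time derivatives, whereas we use $K+1$.

\begin{thm}\label{exact}
Assume (L), (A1)$_K$ with $K>(n-1)/2$, (A2), (A3) and (E$_\kappa$). Let $1\le p<2$ and $\kappa<(n+1)\theta/2$. Suppose that each $\F_j$ satisfies (C$_\gamma$), or that $n=2$ and each satisfies (N$_\gamma$). For $r\in\R$ put
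\[
v(t,\delta)=\max_jv_{\varphi_j(t,\cdot)}(\delta),\qquad\mathcal N_r(t)=\sup_{\rho\ge1}\rho^{n\theta-r}\,v\Big(t,\frac1{t\rho}\Big)^\theta .
\]
Then $\Lg(t)^{-2n\theta}\mathcal N_r(t)\lesssim\|\E(t)\|_r\lesssim\mathcal N_r(t)$ for $t\ge t_0$. If $B$ is classical, then
\[
\|\E(t)\|_r\asymp\mathcal N_r(t),\qquad\text{and in particular}\qquad\|\E(t)\|_{n\theta}\asymp v(t,1/t)^\theta .
\]
\end{thm}

\begin{proof}
\emph{Upper bound.} By Proposition~\ref{oscL}(b), estimate \eqref{dyadic} holds with $v(t,1/(t\rho))$ in place of $(t\rho)^{-\sigma}$. For $\rho_*<\rho\le1$, Lemma~\ref{lemcap} then gives
\[
n_\rho\lesssim\rho^{(n+1)\theta/2-\kappa}v(t,1/t)^\theta,
\]
which is summable. For small $\eta$ we also have $t^{\kappa-(1-\eta)n\theta}\le t^{-(n-1)\theta/2}\lesssim v(t,1/t)^\theta$. Now apply \eqref{sum}.

\emph{Lower bound.} For large $|\xi|$, Lemma~\ref{diag} with $k=1$ gives $\int_0^\infty\|R\|\lesssim|\xi|^{-1}$. With (A3) we obtain, uniformly in $t$,
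\begin{equation}\label{wkb}
\E(t,0,\xi)=M(t,\xi)\exp\Big(\i\int_0^t(\mathcal D+F_0)\Big)M(0,\xi)^{-1}+O(|\xi|^{-1}).
\end{equation}
Let $\epsilon$ be a small constant and $\rho_1$ a large one. Fix $j$ and $\rho\ge\rho_1$, and write $\varphi=\varphi_j(t,\cdot)$, $\lambda=t\rho$. Choose $\omega$ with $|C_\omega(\epsilon/\lambda)|\ge\frac12v_\varphi(\epsilon/\lambda)$. Let $h=1$ if $B$ is classical, and $h=\epsilon\Lg(t)^{-2}$ otherwise. The set
\[
\Omega=\{u(\omega+y):\rho\le u\le(1+h)\rho,\ y\in hC_\omega(\epsilon/\lambda)\}
\]
is convex, and $|\Omega|\gtrsim h^n\rho^nv_\varphi(1/\lambda)$. On $\Omega$ we have $|y|\lesssim\lambda^{-1/\gamma}$ and $t|\varphi(\xi)-\nabla\varphi(\omega)\cdot\xi|\le2\epsilon$.

Let $H(\xi)=\int_0^t(F_0)_{jj}$. Its imaginary part is bounded, and $|\nabla H|\lesssim\Lg(t)^2/\rho$. In the general case $H$ therefore varies by $O(\epsilon)$ on $\Omega$. If $B$ is classical, $H$ varies by $O(1/\rho)$ along rays, and so by $O(\rho^{-1}+\Lg(t)^2\lambda^{-1/\gamma})=O(\rho^{-1/\gamma})$ on $\Omega$.

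Let $\mathbf l$ be the $j$-th row of $M(t,\omega)^{-1}$ and $\mathbf c$ the $j$-th column of $M(0,\omega)$. By \eqref{wkb}, there is a number $z_0$ with $|z_0|\asymp1$ such that
\[
\big|e^{-\i t\nabla\varphi(\omega)\cdot\xi}\,\mathbf l\,\E(t,0,\xi)\,\mathbf c-z_0\big|\le|z_0|/2,\qquad\xi\in\Omega .
\]
By John's theorem $\Omega$ contains an ellipsoid of comparable volume. Let $\widehat f\ge0$ be a bump function adapted to it. Then $\|f\|_{L^p}\lesssim|\Omega|^{1/q}$ and $\|f\|_{X^r_p}\lesssim\rho^r|\Omega|^{1/q}$. Pairing $\mathbf l\,\E(t,0,\D)(f\mathbf c)$ with the appropriate translate of $f$ gives
\[
|\Omega|\lesssim\|\E(t)\|_r\,\rho^r|\Omega|^{2/q}.
\]
Since $1-2/q=\theta$, we get $\|\E(t)\|_r\gtrsim h^{n\theta}\rho^{n\theta-r}v_\varphi(1/\lambda)^\theta$. By Lemma~\ref{lemcap}, the range $1\le\rho\le\rho_1$ reduces to $\rho=\rho_1$.
\end{proof}

If $v(t,\delta)\asymp\delta^\sigma$, as happens for $\gamma=2$, then neither the rate nor the Sobolev order in \eqref{new} can be improved. In general the true rate can be better than $(n-1)/\gamma$. For example, if $n=3$ and the largest caps lie at points where $\beta_\omega\asymp y_1^2+y_2^4$, the exponent is $3/4$ and not $1/2$.

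\begin{thm}\label{power}
Assume (P), (A1)$_\infty$, (A2) and (GEC). Suppose that each $\F_j$ satisfies (N$_\gamma$), or that each satisfies (C$_\gamma$) and $b\ge1-2/\gamma$. Let $1\le p<2$. If $b>\sigma/n$, then \eqref{new} holds. If $b\le\sigma/n$, it holds with $t^{-bn\theta+\epsilon}$ in place of $t^{-\sigma\theta}$, for every $\epsilon>0$.
\end{thm}

\begin{proof}
Let $\eta>0$ be small. Choose $\rho_*\asymp t^{-b(1-\eta)}$ so that, for $\rho>\rho_*$, Proposition~\ref{repP} applies with $\delta=1/(2\gamma)$ and $\lambda_*$ is large. The hypotheses of Proposition~\ref{oscP} then hold with $s_0=\lambda_*^{-1/\gamma}$. The kernel of $\E(t,0,\D)\chi(\D/\rho)$ is therefore $O(\rho^n(\lambda_*^{-\sigma}+\lambda^{-n}))$, and $n_\rho\lesssim(\rho^n\lambda_*^{-\sigma})^\theta$. By \eqref{sum} with $r=(n-\sigma)\theta$,
\[
\|\E(t)\|_r\lesssim t^{-(1-\eta)bn\theta}+t^{-\sigma\theta}\Big(1+\sum_{\rho_*<\rho\le1}\rho^{(n-\sigma/b)\theta}\Big).
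\]
Both assertions follow on taking $\eta$ small.
\end{proof}

\subsection{Sharpness}

\begin{expl}[The thresholds for $\kappa$ and $b$]
Let $m=1$ and let $\varphi$ satisfy one of the geometric conditions. Let $\psi$ be a smooth cut-off to $|\xi|\le1$, with $0\le\psi\le1$ and $\psi=1$ for $|\xi|\le1/2$. Put
\[
A(t,\xi)=\varphi(\xi)\big(1-\psi(\xi/\mu)\big)+\i\kappa\frac{\mu'}{\mu}\psi(\xi/\mu).
\]
Then (A1)$_\infty$ holds, and so does (E$_\kappa$) with $w=|\E(t,0,\xi)|\le\max\{\mu(t),\min\{|\xi|,1\}\}^{-\kappa}$. In case (L) with $\nu=1$, (A3) and (A4) hold as well. For $|\xi|\le\mu(t)/2$ we have $\E(t,0,\xi)=\mu(t)^{-\kappa}$. Hence, for every $r$,
\[
\|\E(t)\|_r\gtrsim\mu(t)^{n\theta-\kappa}.
\]
So the exponent $\kappa-n\theta$ in Theorem~\ref{main} is optimal, and for $\nu>0$ estimate \eqref{new} can fail already at $\kappa=(n-\sigma)\theta$. In case (P) with $\kappa=0$, (GEC) holds. So the exponent $-bn\theta$ in Theorem~\ref{power} is optimal, and \eqref{new} can fail for every $b<\sigma/n$.
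\end{expl}

\begin{expl}[The cases $p=2$ and $\nu=1$]
Let $n=2$, $0<\nu\le1$, $\kappa>0$, $g(t)=\kappa(\Lg(t)^\nu-1)$ and
\[
A(t,\xi)=\begin{pmatrix}-\i g'(t)&\xi_1-\i\xi_2\\ \xi_1+\i\xi_2&\i g'(t)\end{pmatrix}.
\]
The eigenvectors of $A_1$ do not depend on $t$ and have components of equal modulus, so $F_0=0$. Thus this differential system satisfies (A1)--(A4) and (C$_2$). We have $\E(t,0,0)=\diag(e^{g},e^{-g})$, and Duhamel's formula gives $\|\E(t,0,\xi)-\E(t,0,0)\|\le t|\xi|e^{g}$. Testing on $|\xi|\le1/(2t)$ yields $\|\E(t)\|_r\gtrsim e^{g(t)}t^{-2\theta}$. There is therefore a loss at $p=2$ for every $\nu>0$. For $\nu=1$ and large $\kappa$ there is a loss for every $p$.
\end{expl}

\begin{expl}[The threshold $1-2/\gamma$]
Let $\gamma$ be even with $4\le\gamma<2(n-1)$, and assume (P) with $b<1-2/\gamma$. The norm $\varphi=(|\xi'|^\gamma+\xi_n^\gamma)^{1/\gamma}$ satisfies (C$_\gamma$), because $\varphi^\gamma$ is a polynomial of degree $\gamma$. Let
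\[
A=\varphi(\xi)-\mu(t)\psi(\xi)|\xi'|^2/\xi_n,
\]
where the real cut-off $\psi\in C_0^\infty(\{\xi_n>0\})$ equals $1$ near $(0,1)$. Then $|\E|=1$. For $\xi=u(y,1)$ near $(0,1)$,
\[
\E(t,0,\xi)=e^{\i tu\Phi(|y|)},\qquad\Phi(s)=(1+s^\gamma)^{1/\gamma}-\epsilon s^2,\qquad\epsilon=\frac1t\int_0^t\mu\asymp t^{-b}.
\]
For large $t$, $\Phi$ has a critical point $s_*\asymp\epsilon^{1/(\gamma-2)}$, and $Q=ts_*^\gamma\to\infty$. The functions $s_*^{-\gamma}(\Phi(s_*s)-\Phi(s_*))$ converge smoothly to $s^\gamma/\gamma-s^2/2$ plus a constant. This limit has a non-degenerate critical point at $s=1$.

Take $\widehat U_0=\psi_1(u)\psi_1(|y|/s_*)$, with a bump $\psi_1\ge0$ supported near $1$ and $\psi_1(1)=1$. This function is adapted to a box, so $\|U_0\|_{X_1^r}\lesssim1$. At $x=(0,-t\Phi(s_*))$, stationary phase in $|y|$ gives
\[
|U(t,x)|\asymp s_*^{n-1}Q^{-1/2}=t^{-\sigma}Q^{\sigma-1/2}.
\]
Since $\sigma>1/2$, estimate \eqref{new} fails for $p=1$.
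\end{expl}

In case (L) with $K>n/2$, the amplitudes of Proposition~\ref{repL} at a fixed frequency scale are $L^p$ multipliers of norm $O(\Lg(t)^{3K})$, by Bernstein's theorem. Whatever the geometry, the system then decays there like the operators $e^{\i t\varphi_j(t,\D)}$ up to a logarithm. Our last example shows that some loss can really occur. Its phase has non-isolated critical points, which (F$_\sigma$) excludes.

\begin{expl}[A loss caused by the subprincipal symbol]\label{exflat}
Let $n=4$, $m=1$, $\nu=0$, and write $\xi=u(y,1)$ with $y=(y',y_3)\in\R^2\times\R$. Put $g(s)=e^{-1/s}$ for $s>0$ and $g(s)=0$ otherwise. In a cone about the $\xi_4$-axis let
\[
A=\varphi(\xi)+\frac{g(y_3)}{1+t},\qquad\varphi(\xi)=u\,y_3|y'|^2,
\]
and extend both terms as real smooth homogeneous functions. Then $|\E|=1$. Let $\psi=\psi_0(u)\psi_1(|y'|^2)\psi_1(y_3)$ be supported in this cone. Here $\psi_0,\psi_1\ge0$ are bumps, $\psi_0$ is supported near $1$, and $\psi_1$ is even and equals $1$ near $0$.

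Integrating first in $y_3$, we get
\[
\Big|\int e^{\i\lambda(y_3|y'|^2+z\cdot y)}\psi_1(|y'|^2)\psi_1(y_3)\d y\Big|\lesssim\int_{\R^2}\big|\widehat\psi_1(\lambda(|y'|^2+z_3))\big|\d y'\lesssim\lambda^{-1}.
\]
So $e^{\i t\varphi(\D)}\psi(\D)$ has $L^1\to L^\infty$ norm $O(t^{-1})$.

Now put $L=\log(1+t)$, $h=\psi_1e^{\i Lg}$ and $H(s)=\int e^{\i sy_3}h(y_3)\d y_3$, so that $|H(s)|\lesssim(1+L)^2s^{-2}$. The kernel of $\E(t,0,\D)\psi(\D)$ at the origin is a non-zero constant times
\[
\frac1t\int u^2\psi_0(u)\int_0^\infty\psi_1\Big(\frac s{ut}\Big)H(s)\d s\d u .
\]
Up to $O(L^2/t)$, the inner integral equals $\pi h(0)+\i\,\mathrm{p.v.}\!\int h(s)s^{-1}\d s$. The imaginary part of this is
\[
-\int_0^\infty\psi_1(s)\big(1-\cos(Lg(s))\big)\frac{\mathrm ds}s .
\]
The integrand is non-negative, and on each interval $[\delta,\infty)$ the cosine term tends to zero by the Riemann--Lebesgue lemma. So the expression tends to $-\infty$, and
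\[
t\,\|\E(t,0,\D)\psi(\D)\|_{L^1\to L^\infty}\to\infty .
\]
\end{expl}

\appendix
\section{A van der Corput lemma and a covering lemma}

\begin{lem}\label{taylor}
Let $s_1\le1$ and $J>\gamma$. Let $\Phi\in C^J[0,s_1]$ be real, with $\Phi(0)=0$, $\sum_{l=2}^\gamma|\Phi^{(l)}(0)|\ge c$ and $|\Phi^{(l)}|\le C$ for $2\le l\le J$. Put $P(s)=\sum_{l=1}^\gamma|\Phi^{(l)}(0)|s^l$. Then
\[
s^\gamma\lesssim P(s)\asymp\max_{[0,s]}|\Phi|,\qquad s^l|\Phi^{(l)}(s)|\lesssim P(s)\quad(1\le l\le J),
\]
with constants independent of $\Phi'(0)$ and $s_1$.
\end{lem}

\begin{proof}
Clearly $P(s)\ge cs^\gamma$. By the equivalence of norms on polynomials, the Taylor polynomial of degree $\gamma$ has maximum modulus $\asymp P(s)$ on $[0,s]$. The remainder is $O(s^{\gamma+1})$. Together with the same expansion of the derivatives, this gives the upper bounds. It also gives the lower bound for $s\le s_2$, where $s_2$ is a small constant. For $s>s_2$ use $P(s)\lesssim P(s_2)$.
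\end{proof}

The next lemma adapts the one-dimensional estimate of \cite{BNW,Ru} to amplitudes with large derivatives.

\begin{lem}\label{vdc}
Let $d,k\ge1$. Let $\Phi$ be as in Lemma~\ref{taylor} with $J>k$, and suppose that $\Phi$ is convex and $\Phi'(0)\ge0$. Let $f\in C^k[0,s_1]$ satisfy $|f|\lesssim1$, and let it vanish near $s_1$ if $k>1$. If, for some $s_0>0$ and $\tau>d$,
\[
\sum_{l=0}^ks^l|f^{(l)}(s)|\lesssim(\lambda\Phi(s))^k(s_0/s)^\tau,\qquad s_0\le s\le s_1,
\]
then $\big|\int_0^{s_1}e^{\pm\i\lambda\Phi(s)}f(s)s^{d-1}\d s\big|\lesssim s_0^d$.
\end{lem}

\begin{proof}
The function $\Phi$ is increasing and $s\Phi'\ge\Phi$. By Lemma~\ref{taylor}, $h=(\lambda s\Phi')^{-1}$ satisfies $|(s\partial_s)^lh|\lesssim(\lambda\Phi)^{-1}$ for $l\le k$. Split the integral with a cut-off at scale $s_0$. The part in $s\le2s_0$ is $O(s_0^d)$. In the part supported in $s\ge s_0$, use $e^{\pm\i\lambda\Phi}=\mp\i hs\,\partial_se^{\pm\i\lambda\Phi}$ and integrate by parts $k$ times. The new integrand is $O((s_0/s)^\tau s^{d-1})$, and its integral is $O(s_0^d)$. A boundary term occurs only for $k=1$ and $s_1>s_0$, and it is $O(s_1^d(s_0/s_1)^\tau)=O(s_0^d)$.
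\end{proof}

\begin{lem}\label{cover}
Let $\beta^0$ be smooth near $0\in\R^{n-1}$, with $\nabla\beta^0(0)=0$ and finite multiplicity. There are $N_0$ and $\epsilon,c>0$ with the following property. If $\beta$ is sufficiently close to $\beta^0$ in $C^\infty$, $\phi=\beta+z\cdot y$ with $z$ arbitrary, and $0<\varrho\le1$, then
\[
Z=\{y:|y|\le\epsilon,\ |\nabla\phi(y)|\le c\varrho^{N_0}\}
\]
is covered by $N_0$ balls of radius $\varrho$.
\end{lem}

\begin{proof}
For some $k$, and on a closed ball $D$ about $0$, we have $y^\alpha=h_\alpha\cdot\nabla\beta^0$ for $|\alpha|=k$, with smooth $h_\alpha$. Let $N_0$ be the dimension of the space of polynomials of degree less than $k$. If $Z\ne\emptyset$, then $z$ is small. So $g_\alpha=h_\alpha\cdot\nabla(\beta^0-\phi)$ has norm at most $\delta$ in $C^{N_0}(D)$, where $\delta$ is as small as we wish once $\epsilon$, $c$ and $\beta-\beta^0$ are small.

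Suppose that $Y\subset Z$ consists of $N_0+1$ points at mutual distances at least $\varrho$. Fix a norm on the polynomials of degree at most $N_0$, and give $\R^Y$ the quotient norm $\|\cdot\|_Y$. Then
\[
\|f\|_Y\lesssim\varrho^{-N_0}\max_Y|f|,\qquad\|f\|_Y\lesssim\|f\|_{C^{N_0}(D)},
\]
with constants independent of $Y$. The first bound follows from the Lagrange polynomials $\prod_{y''\ne y'}(y-y'')\cdot(y'-y'')/|y'-y''|^2$, $y'\in Y$. The second is the bound for Kergin interpolation \cite{Ke}. It follows by induction on the number of points, writing $f(y)=f(y')+\sum_l(y-y')_lf_l(y)$ with $f_l\in C^{N_0-1}(D)$.

Let $f$ be a polynomial of degree at most $N_0$. Write $f=f_0+\sum_{|\alpha|=k}y^\alpha f_\alpha$ with $\deg f_0<k$ and $\|f_\alpha\|\lesssim\|f\|$. Since $y^\alpha=g_\alpha+h_\alpha\cdot\nabla\phi$, the two bounds give
\[
\|f-f_0\|_Y\le C(\delta+c)\|f\|\le\tfrac12\|f\| .
\]
Thus every $v\in\R^Y$ lies within $\|v\|_Y/2$ of the subspace formed by the polynomials of degree less than $k$. By iteration this subspace is all of $\R^Y$, which is impossible because its dimension is at most $N_0$. Hence a maximal $\varrho$-separated subset of $Z$ has at most $N_0$ points.
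\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~Bergh, J.~L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.

\bibitem{Br} P.~Brenner, On $L_p$--$L_{p'}$ estimates for the wave-equation, \emph{Math. Z.} \textbf{145} (1975), 251--254.

\bibitem{BNW} J.~Bruna, A.~Nagel, S.~Wainger, Convex hypersurfaces and Fourier transforms, \emph{Ann. of Math.} \textbf{127} (1988), 333--365.

\bibitem{DLT} M.~D'Abbicco, S.~Lucente, G.~Taglialatela, $L^p$--$L^q$ estimates for regularly linear hyperbolic systems, \emph{Adv. Differential Equations} \textbf{14} (2009), 801--834; erratum, \textbf{16} (2011), 199--200.

\bibitem{Du} J.~J.~Duistermaat, Oscillatory integrals, Lagrange immersions and unfolding of singularities, \emph{Comm. Pure Appl. Math.} \textbf{27} (1974), 207--281.

\bibitem{FM} D.~Frey, Y.~Mesfun, Global Strichartz estimates for wave equations with time-dependent structured Lipschitz coefficients, arXiv:2606.25805.

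\bibitem{Hi} F.~Hirosawa, On the asymptotic behavior of the energy for the wave equations with time depending coefficients, \emph{Math. Ann.} \textbf{339} (2007), 819--839.

\bibitem{II} I.~A.~Ikromov, D.~I.~Ikromova, On the sharp estimates for convolution operators with oscillatory kernel, arXiv:2303.06446.

\bibitem{Ke} P.~Kergin, A natural interpolation of $C^K$ functions, \emph{J. Approx. Theory} \textbf{29} (1980), 278--293.

\bibitem{MR} T.~Matsuyama, M.~Ruzhansky, Asymptotic integration and dispersion for hyperbolic equations, \emph{Adv. Differential Equations} \textbf{15} (2010), 721--756.

\bibitem{RS} M.~Reissig, J.~Smith, $L^p$--$L^q$ estimate for wave equation with bounded time dependent coefficient, \emph{Hokkaido Math. J.} \textbf{34} (2005), 541--586.

\bibitem{Ru} M.~Ruzhansky, Pointwise van der Corput lemma for functions of several variables, \emph{Funct. Anal. Appl.} \textbf{43} (2009), 75--77.

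\bibitem{RuS} M.~Ruzhansky, J.~Smith, \emph{Dispersive and Strichartz estimates for hyperbolic equations with constant coefficients}, MSJ Memoirs 22, 2010.

\bibitem{RW} M.~Ruzhansky, J.~Wirth, Dispersive estimates for hyperbolic systems with time-dependent coefficients, \emph{J. Differential Equations} \textbf{251} (2011), 941--969; arXiv:1005.2492.

\bibitem{RW2} M.~Ruzhansky, J.~Wirth, Dispersive type estimates for Fourier integrals and applications to hyperbolic systems, arXiv:1006.5600.

\bibitem{Su1} M.~Sugimoto, A priori estimates for higher order hyperbolic equations, \emph{Math. Z.} \textbf{215} (1994), 519--531.

\bibitem{Su2} M.~Sugimoto, Estimates for hyperbolic equations with non-convex characteristics, \emph{Math. Z.} \textbf{222} (1996), 521--531.

\bibitem{W1} J.~Wirth, Energy inequalities and dispersive estimates for wave equations with time-dependent coefficients, \emph{Rend. Istit. Mat. Univ. Trieste} \textbf{42} suppl. (2010), 205--219; arXiv:0912.1255.

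\bibitem{W2} J.~Wirth, On $t$-dependent hyperbolic systems. Part 2, arXiv:1508.02635.

\bibitem{Ya} K.~Yagdjian, \emph{The Cauchy problem for hyperbolic operators. Multiple characteristics. Micro-local approach}, Akademie Verlag, Berlin, 1997.

\end{thebibliography}
\end{document}
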